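\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\li}{\lambda_\infty}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{EXACT STATISTICAL AND DYNAMICAL MEASURES\\ OF A CHAOTIC WALK WITH MEMORY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A walk with memory $M$ is considered, whose steps are produced by a chaotic map
acting on the position of the walker. Soza\'nski and \.Zebrowski proposed a
relation between its Lyapunov exponent and the crossover seen in Detrended
Fluctuation Analysis (DFA). We show that this relation is incorrect and prove
one that replaces it. The DFA function is found exactly up to window size $M+2$,
and in scaling form beyond. It distinguishes the deterministic walk from the
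stochastic one. For the tent map the Lyapunov exponent is
$\frac12\ln3-2(5/9)^M+O((41/81)^M)$, and we give the expansion to all orders.
For skew tent maps the DFA curve determines the exponent, by a formula which is
explicit at large $M$. No such formula can hold for all maps. The main tool is
an expansion, with a proved error bound, of the Lyapunov exponent of a random
linear recurrence with long delay and coefficients of either sign. For positive
coefficients it gives the exact rate of the anomalously slow convergence
observed in strong chaos.
\end{abstract}

\section{Introduction}

A Lyapunov exponent is hard to obtain from a time series, while a fluctuation
function is easy to obtain. It is therefore useful to know when the second
determines the first. Soza\'nski and \.Zebrowski~\cite{SZ} studied this question
for a walk with memory $M$ driven by the tent map. They concluded that DFA cannot
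tell this walk from a stochastic one. They also combined a numerical fit for the
DFA crossover $n_c$ with a heuristic formula for the Lyapunov exponent,
\begin{equation}\label{old}
\log n_c=0.4\log M+0.4,\qquad
\lambda=\tfrac14\ln\big[(9-2^{2-2M})(1-2^{2-2M})\big],
\end{equation}
in order to express $\lambda$ through $n_c$.

Both measures are better understood today. The DFA function of a stationary
series is a known transform of its covariance~\cite{HK,Lov}. Lyapunov exponents
bound mixing rates of piecewise linear Markov maps~\cite{SBJ}, and have been
compared numerically with Hurst exponents~\cite{Tar}. In systems with a long
delay one distinguishes strong and weak chaos~\cite{Lepri,Heil}. In strong chaos
the largest exponent tends to a positive \emph{sub-exponent}, computed without
the delayed term. J\"ungling, D'Huys and Kinzel~\cite{JK,JDK} found that
fluctuating slopes slow down this convergence, and described the effect by
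approximations in a stochastic model. We know of no proof of the rate. Rigorous
expansions of a similar kind exist for positive matrices of fixed
size~\cite{Hav}, following Derrida and Hilhorst~\cite{DH}. In the present problem
the dimension grows and the entries have both signs.

In this paper we compute the covariance and the DFA function of the
deterministic walk (Theorem~\ref{dfa}). We then expand the Lyapunov exponent of
a general random delay recurrence in strong chaos (Theorem~\ref{main}), and
evaluate the expansion for the walk (Theorem~\ref{tent}). Together these give
the relation between the two measures (Theorem~\ref{rel}). All results are
analytical.

\subsection{The method}

In DFA~\cite{Peng} the series $x_k$ is summed, the sum is cut into windows of
length $n$, and a straight line is fitted in each window. We write $F^2(n)$ for
the expected mean square residual, and $\av{\cdot}$ for expectation. For a
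stationary series with variogram $S(j)=\av{(x_j-x_0)^2}$ one has~\cite{HK,Lov}
\begin{equation}\label{kernel}
\begin{split}
F^2(n)&=-\frac1n\sum_{j=1}^{n-2}G(j,n)\,S(j),\\
G(j,n)&=\frac{(n-j-1)(n-j)(n-j+1)(2n^2-9jn-3j^2-8)}{30n(n^2-1)}.
\end{split}
\end{equation}
Summing these polynomials gives
\begin{equation}\label{sums}
-\sum_jG(j,n)=\frac{n^2-4}{30},\qquad
-\sum_jj\,G(j,n)=\frac{(n^2-4)(n^2+5)}{420}.
\end{equation}

\subsection{The model}

The walk of~\cite{SZ} is
\begin{equation}\label{walk}
x_n=\sum_{i=0}^{M-1}\xi_{n-i},\qquad\text{so that}\qquad
x_{n+1}=x_n+\xi_{n+1}-\xi_{n+1-M}.
\end{equation}
In the \emph{stochastic} model the $\xi_n$ are independent and uniform on
$[0,1]$. In the \emph{deterministic} model
\begin{equation}\label{feed}
\xi_{n+1}=f(u_n),\qquad u_n=x_n\bmod1,
\end{equation}
and only the initial point $(\xi_{1-M},\dots,\xi_0)$ is drawn uniformly from the
unit cube. Equation~(\ref{feed}) is the rule for which the exponent in
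(\ref{old}) was proposed. The rule $\xi_{n+1}=f(\xi_n)$ also appears
in~\cite{SZ}. With the tent map it gives uncorrelated noise and the exponent
$\ln2$ for every $M$, and needs no further discussion.

We allow any map $f$ which sends each of finitely many intervals, of lengths
$p_i<1$ with $\sum p_i=1$, linearly onto $[0,1]$. Such a map preserves Lebesgue
measure. The main example is the skew tent map
\begin{equation}\label{skew}
f(u)=\min\Big(\frac up,\ \frac{1-u}{1-p}\Big),\qquad 0<p<1,
\end{equation}
which for $p=\frac12$ is the tent map. We extend $f$ periodically and put
$g(u)=u+f(u)$. Equations for $u_n$ are understood modulo~1.

The deterministic model is the $M$-dimensional map
\[
T(y_1,\dots,y_M)=\big(y_2,\dots,y_M,f(y_1+\dots+y_M)\big).
\]
Its largest Lyapunov exponent is denoted by $\lambda_M$.

\section{Analysis and comparison of the models}

\subsection{The stochastic model}

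This case follows at once from (\ref{kernel}) and serves as a reference. Here
$S(j)=\min(j,M)/6$, so the diffusion coefficient within the memory range is
$D_s=1/12$, and
\begin{equation}\label{stoch}
F^2(n)=\frac{(n^2-4)(n^2+5)}{2520\,n},\qquad 3\le n\le M+2 .
\end{equation}
For $n\to\infty$ we have $F^2(n)\sim M^2n/180$. This asymptote meets $n^3/2520$
at $n=\sqrt{14}\,M$. The crossover is thus linear in $M$, and the fit in
(\ref{old}) cannot be its asymptotic law.

\subsection{The deterministic model: fluctuations}

The analysis rests on two exact independence properties.

\begin{lemma}\label{iid}
The map $T$ preserves Lebesgue measure. The slopes $\sigma_n=f'(u_n)$, $n\ge0$,
are independent, and each is distributed as $f'(u)$ with $u$ uniform.
\end{lemma}

\begin{proof}
Let $E_i$ be the set where $y_1+\dots+y_M\bmod1$ lies in the $i$-th interval.
The image $T(y)$ and the index $i$ determine this sum modulo 1, and hence $y_1$.
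So, up to null sets, $T$ maps $E_i$ bijectively onto the cube, with
$|\det DT|=1/p_i$. Therefore $|E_i\cap T^{-1}B|=p_i|B|$ for every measurable
$B$. Summing over $i$ gives invariance, and iterating gives independence.
\end{proof}

\begin{lemma}\label{echo}
Let $0\le l<M^2$. If $M+1$ does not divide $l$, then $\xi_n$ and $\xi_{n+l}$ are
independent. If $l=j(M+1)$, their covariance is a number $C_j$ which does not
depend on $M$.
\end{lemma}

\begin{proof}
For $0\le k<M$ we have $u_k=\sum_{i=k+1-M}^0\xi_i+\sum_{i=0}^{k-1}f(u_i)$. The
first sums are independent and uniform modulo 1, and adding the second ones is a
triangular shear. Hence $u_0,\dots,u_{M-1}$ are independent and uniform.

Put $u(i,k)=u_{iM+k}$. By (\ref{walk}),
\begin{equation}\label{lattice}
u(i,k)=g\big(u(i,k-1)\big)-f\big(u(i-1,k-1)\big),\qquad i,k\ge1 .
\end{equation}
Denote the boundary values by $v_k=u(0,k)$ and $v_{-i}=u(i,0)$. By induction in
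(\ref{lattice}), $u(i,k)$ is a function of $v_{-i},\dots,v_{k-i}$, and this
function does not depend on $M$. Moreover, with the other arguments fixed, the
map $v_{k-i}\mapsto u(i,k)$ preserves Lebesgue measure. Indeed, $v_{k-i}$ enters
only the last term of (\ref{lattice}).

Next, $v_{-i},\dots,v_{M-1-i}$ are independent and uniform for every $i\ge0$. We
have shown this for $i=0$. The variable $v_{-i-1}=\sum_{k=0}^{M-1}f(u(i,k))$ is
a function of this list. It depends on $v_{M-1-i}$ only through the term
$k=M-1$, and does so in a measure-preserving way. So it can replace $v_{M-1-i}$
in the list, which is the induction step.

Now write $l=iM+k$ with $0\le i,k<M$. The list contains $v_0=u_0$ and all the
arguments of $u_l=u(i,k)$. If $k<i$, then $v_0$ is not one of these arguments.
If $k>i$, then $u_l$ is uniform conditionally on all members of the list other
than $v_{k-i}$, and these include $v_0$. In both cases $u_0$ and $u_l$ are
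independent. If $k=i$, their joint law does not depend on $M$. It remains to
apply $f$ and use stationarity.
\end{proof}

The noise is thus white except for echoes with period $M+1$. Clearly
$C_0=1/12$. We put $D=C_0-C_1$. By (\ref{lattice}),
$2D=\av{[f(g(v)-\xi)-\xi]^2}$ with $v,\xi$ independent and uniform. This is
positive because $|f'|>1$.

\begin{theorem}\label{dfa}
Let $M\ge3$. For $3\le n\le M+2$ the function $F^2(n)$ equals
\begin{equation}\label{F0}
F_0^2(n)=\frac{(n^2-4)\,[D(n^2+5)+14C_1]}{210\,n},
\end{equation}
whereas $F^2(M+3)<F_0^2(M+3)$. As $M\to\infty$, uniformly for bounded $n/M$, we
have $F^2(n)/F_0^2(n)-R(n/M)\to0$, where
\begin{equation}\label{R}
R(t)=1-\frac1D\sum_{1\le j<t}\Delta_j\,h(j/t),\qquad
h(y)=(1-y)^5(1+5y+y^2),
\end{equation}
and $\Delta_j=C_{j+1}-2C_j+C_{j-1}$. Also $R(t)=O(1/t)$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $c(l)$ be the covariance function of $\xi$. The increments of $x$ have
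covariance $2c(l)-c(l+M)-c(l-M)$. By Lemma~\ref{echo} it equals $2C_0$ for
$l=0$, $-C_1$ for $l=1$, zero for $2\le l<M$, and $-C_0$ for $l=M$. Hence
\[
S(j)=2Dj+2C_1,\qquad 1\le j\le M,
\]
while $S(M+1)$ is smaller than this expression by $1/6$. The first two claims
follow from (\ref{kernel}), (\ref{sums}) and $G(n-2,n)<0$.

The covariance of $x_0$ and $x_k$ is $\sum_lc(l)(M-|k-l|)_+$. So
$S(k)/(2M)-V(k/M)\to0$ uniformly for bounded $k/M$, where $V$ interpolates
linearly the values $V(j)=C_0-C_j$:
\[
V(y)=Dy-\sum_{j\ge1}\Delta_j(y-j)_+ .
\]
Furthermore $-G(j,n)/n^2=h''(j/n)/420+O(1/n)$. For $n/M\to t\ge1$,
Eq.~(\ref{kernel}) is therefore a Riemann sum, and
\[
\frac{F^2(n)}{n^3}\to\frac1{210\,t}\int_0^1h''(y)V(ty)\,dy .
\]
The identity $\int_{y_0}^1h''(y)(y-y_0)\,dy=h(y_0)$ gives (\ref{R}). The bound
$0\le V\le1/6$ gives $R(t)=O(1/t)$.
\end{proof}

Thus $D$ is the diffusion coefficient within the memory range. We call
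$n_b=M+3$, the first window at which (\ref{F0}) fails, the \emph{break point}.
For $0<q<1$ we define the crossover $n_c$ as the first window at which
$F^2\le qF_0^2$. By the theorem, $M<n_c\le\const\cdot M$ for large $M$.

We now compute the first echo. The periodic function
\[
Q(w)=\int_0^1(\xi-\tfrac12)f(w-\xi)\,d\xi
\]
has mean zero and satisfies $Q'=\frac12-f$. By (\ref{lattice}),
$C_1=\int_0^1Q(g(v))\,dv$. For the map (\ref{skew}) we find
$Q(w)=\frac{1-2p}{12}+\frac{w(p-w)}{2p}$ on $[0,p]$, so
$\int_0^pQ=p(1-p)/12$. The map $g$ sends $[0,p]$ linearly onto $[0,1+p]$, and
$[p,1]$ linearly onto $[1,1+p]$. Therefore
\begin{equation}\label{C1}
C_1=\Big(\frac p{1+p}+\frac{1-p}p\Big)\frac{p(1-p)}{12}
=\frac{1-p}{12(1+p)},\qquad \frac D{D_s}=\frac{2p}{1+p}.
\end{equation}
For the tent map $C_1=1/36$ and $D=1/18$, so that
\begin{equation}\label{Ftent}
F^2(n)=\frac{(n^2-4)(n^2+12)}{3780\,n},\qquad3\le n\le M+2 .
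\end{equation}
This differs from (\ref{stoch}) for every $n\ge4$, and the ratio tends to $2/3$.
\emph{DFA does distinguish the two models.}

At large $M$ a single record shows the difference. The increment $x_{k+1}-x_k$
equals $f(u_k)-[(g(u_k)-u_{k+1})\bmod1]$. So the residual in a window is a
function of the $u_k$ in that window, and any $\lfloor M/n\rfloor$ consecutive
windows are independent. For fixed $n$, the value of $F^2(n)$ measured on a
record of length $N$ therefore has variance $O(1/\min(M,N))$.

To locate the crossover for the tent map we also need $C_2$. Let
$\chi=f'/2=\pm1$. The map $g$ sends Lebesgue measure to the density
$1+\frac23\chi$. Hence $v=v_{-1}$ and $U=u(2,1)=g(v_{-2})-f(v)$ have joint
density $1+\frac23\chi(U+f(v))$. They are independent of $\xi=f(v_0)$, and
$u(2,2)=g(U)-f(g(v)-\xi)$. We have
\begin{equation}\label{H}
\int_0^1(\xi-\tfrac12)f\big(\theta'-f(\theta-\xi)\big)\,d\xi
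=\tfrac12\chi(\theta)\big[Q(\theta')-Q(\theta'-f(\theta))\big],
\end{equation}
since both sides are continuous and odd in $\theta$ and have the same
derivative. The number $C_2$ is the mean of (\ref{H}) with $\theta=g(v)$ and
$\theta'=g(U)$. The constant part of the joint density contributes
$\frac12\cdot\frac23C_1=\frac1{108}$, because the second term in the bracket
then averages to zero. Thus
\[
C_2=\frac1{108}+\frac13\int_0^1\chi(g(v))
\big[J(f(v),0)-J\big(f(v),f(g(v))\big)\big]\,dv,
\]
where integration over the two branches of $g$ gives
\[
J(\theta,\phi)=\int_0^1\chi(U+\theta)\,Q(g(U)-\phi)\,dU
=2Q_1(\theta-\phi)-\tfrac23Q_1(3\theta+\phi).
\]
Here $Q_1(w)=\frac{w^2}4-\frac{w^3}3-\frac1{96}$ on $[0,\frac12]$ and
$Q_1(w+\frac12)=-Q_1(w)$, so that $Q_1'=Q$. With
$I=\int_0^{1/3}Q_1=-11/7776$, the integral over $v$ splits as follows.
\[
\begin{array}{c|cccc}
v&(0,\frac16)&(\frac16,\frac13)&(\frac13,\frac12)&(\frac12,1)\\[2pt]\hline
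\chi(g(v))&+&-&+&+\\
f(v)\bmod1&2v&2v&2v&-2v\\
f(g(v))\bmod1&6v&-6v&6v&-2v\\
\text{contribution}&\frac32I&\frac32I+\frac1{864}&\frac32I&\frac1{96}
\end{array}
\]
The sum is $1/192$. Hence $C_2=19/1728$, and
$R(t)=1-\frac{67}{96}h(1/t)$ for $1\le t\le2$. On this interval $R$ decreases
strictly from $1$ to $3761/4096$. For every level $q$ between these values,
\begin{equation}\label{tq}
n_c/M\to t_q\in(1,2),\qquad h(1/t_q)=\tfrac{96}{67}(1-q).
\end{equation}

\subsection{The deterministic model: Lyapunov exponent}

By Lemma~\ref{iid} the Jacobian matrices of $T$ along an orbit are independent
and identically distributed (i.i.d.). So $\lambda_M$ has the same value for
almost every initial point. A perturbation $w_n=\delta x_n$ satisfies
$\delta\xi_{n+1}=\sigma_nw_n$. After the first $M$ steps it obeys
\begin{equation}\label{rec}
w_{n+1}=a_nw_n+b_{n-M}w_{n-M},
\end{equation}
with $a_n=1+\sigma_n$ and $b_n=-\sigma_n$. For fixed $M$ the norm of the tangent
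vector is comparable to the maximum norm of $W_n=(w_{n-M},\dots,w_n)$.

We study (\ref{rec}) for $n\ge0$ in general, under the following assumptions:
\begin{itemize}
\item the pairs $(a_n,b_n)$, $n\in\mathbb Z$, are i.i.d.\ and real, and $a$ is
not constant;
\item $1/L\le|a|,|b|\le L$ for some $L\ge1$;
\item the sub-exponent $\li=\av{\ln|a|}$ is positive.
\end{itemize}
The two members of a pair may be dependent. Let $\mathcal F_n$ be the
$\sigma$-field generated by the pairs with index less than $n$. The initial
vector $W_0\ne0$ may be any $\mathcal F_0$-measurable vector. We write
\[
m(s)=\av{|a|^{-s}},\qquad \mu_k=\av{a^{-k}}.
\]
Since $m'(0)=-\li$, we have $m(s)<1$ for small $s>0$.

We first remove the growth due to $a$. Let $A_0=1$, $A_{n+1}=a_nA_n$ for all
$n$, and $Z_n=w_n/A_n$. Then
\begin{equation}\label{rods}
Z_{n+1}=Z_n+z_nZ_{n-M},\qquad z_n=\frac{b_{n-M}}{a_{n-M}\cdots a_n}.
\end{equation}
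This is the recursion for the partition function of hard rods of length $M+1$
with signed activities $z_n$. Where they are defined, the quantities
$\varepsilon_n=Z_{n+1}/Z_n-1$ satisfy
\begin{equation}\label{ric}
\varepsilon_n=z_n\prod_{j=n-M}^{n-1}(1+\varepsilon_j)^{-1}.
\end{equation}
Iterating (\ref{ric}) defines $\varepsilon_0$ as a formal power series in
$z_0,z_{-1},\dots$. Let $P_k$ be the part of degree $k$ of
$\ln(1+\varepsilon_0)$. It is a polynomial in $z_{-(k-1)M},\dots,z_0$, and we put
$B_k=\av{P_k}$. For example,
\[
P_1=z_0,\qquad P_2=-\tfrac12z_0^2-z_0\sum_{d=1}^Mz_{-d}.
\]
For $1\le d\le M$, independence gives
$\av{z_0z_{-d}}=\av{b/a}\av{b/a^2}\mu_1^{2d-1}\mu_2^{M-d}$. Hence
\begin{equation}\label{B12}
\begin{split}
B_1&=\av{b/a}\mu_1^M,\\
B_2&=-\tfrac12\av{b^2/a^2}\mu_2^M
-\av{b/a}\av{b/a^2}\mu_1\,\frac{\mu_2^M-\mu_1^{2M}}{\mu_2-\mu_1^2}.
\end{split}
\end{equation}

\begin{theorem}\label{main}
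Let $s>0$ and $K=\lfloor s\rfloor$. Every limit point $\lambda$ of
$N^{-1}\av{\ln(\|W_N\|/\|W_0\|)}$, as $N\to\infty$, satisfies
\begin{equation}\label{expansion}
\Big|\lambda-\li-\sum_{k=1}^KB_k\Big|\le\const\cdot M^{s+2}\,m(s)^M .
\end{equation}
The constant depends only on $s$ and on the law of $(a,b)$.
\end{theorem}

By the theorems of Oseledets and Fubini, almost every fixed initial vector grows
almost surely with the largest exponent. By bounded convergence the same holds
in the mean. So (\ref{expansion}) applies to the largest exponent of
(\ref{rec}), which we also denote by $\lambda_M$. After a shift of time by $M$
steps it applies to the exponent of the walk.

\begin{proof}
The activities are exponentially small except on rare stretches of time. On
those stretches the expansion fails and the two terms of (\ref{rods}) may
cancel. The essential point is that the solution recovers within a time of order
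$M$, whatever its state. We may assume that $M$ is large.

\emph{Step 1: regular times.} Call $n$ \emph{regular} if $Z_{n-M},\dots,Z_n$ are
nonzero and $|\varepsilon_j|\le1/(M+1)$ for $n-M\le j<n$. This event belongs to
$\mathcal F_n$. At a regular time (\ref{ric}) gives
\begin{equation}\label{cone}
|\varepsilon_n|\le(1+1/M)^M|z_n|\le e|z_n| .
\end{equation}
Put $\delta=1/(e(M+1))$. If $n$ is regular and $|z_n|\le\delta$, then $n+1$ is
regular. This also holds for complex values. It is the standard induction for
hard-core gases~\cite{Shearer,SS}. We set
\[
\eta=\av{|z_0/\delta|^s}\le\const\cdot M^sm(s)^M .
\]

\emph{Step 2: recovery.} We claim that there is $\rho>0$, independent of $M$,
such that
\begin{equation}\label{doeblin}
\Pr(n+3M+1\text{ is regular}\mid\mathcal F_n)\ge\rho .
\end{equation}
It suffices to take $n=0$. Solving (\ref{rec}) for its last term gives
\begin{equation}\label{back}
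|w_i|\le2L^2\max(|w_{i+M}|,|w_{i+M+1}|),\qquad i\ge-M .
\end{equation}
Let $\tau$ be the first time $t\ge0$ at which $2L^2|w_t|\ge\|W_0\|$. By
(\ref{back}), $\tau\le M+1$, and by minimality $\|W_\tau\|\le2L^2|w_\tau|$. As
$\tau$ is a stopping time, the pairs with index at least $\tau$ are i.i.d.\ and
independent of $\mathcal F_\tau$. We condition on $\mathcal F_\tau$, move the
origin of time to $\tau$, and normalize $w_0=A_0=1$. Then
\[
Z_k=1+\sum_{i=0}^{k-1}\frac{b_{i-M}w_{i-M}}{a_0\cdots a_i},\qquad0\le k\le M,
\]
where the numerators are fixed numbers of modulus at most $2L^3$. We use three
facts.
\begin{enumerate}
\item Since $a$ is not constant, there are $\gamma,\rho>0$ such that
$\Pr(|a+y|\ge\gamma)\ge3\rho$ for all real $y$. The difference $a_0Z_M-a_0$ does
not involve $a_0$. Hence $|Z_M|\ge\gamma/L$ with probability at least $3\rho$.
\item Since $\li>0$, the series $\sum_{i\ge1}|A_i|^{-1}$ converges almost surely.
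So there is a constant $H$ such that $\max_{0\le k\le M}|Z_k|\le H$ with
probability at least $1-\rho$.
\item With probability at least $1-\rho$ we have $|z_j|\le M^{-2}$ for all
$M\le j\le3M$. These activities involve only pairs with nonnegative index, so
this follows from Markov's inequality with an exponent $s_0$ such that
$m(s_0)<1$.
\end{enumerate}
All three events occur together with probability at least $\rho$. In that case
(\ref{rods}) gives $|Z_{j+1}-Z_j|\le H/M^2$ for $M\le j<2M$. Consequently
$|Z_j|\ge\gamma/(2L)$ for $M\le j\le2M$, and
$|\varepsilon_j|\le2LH/(\gamma M^2)\le1/(M+1)$ for $M\le j<2M$. Thus $2M$ is
regular. By Step~1 so are all later times up to $3M+1$. In the original clock
these are the times from $\tau+2M$ to $\tau+3M+1$, and they include $3M+1$. This
proves (\ref{doeblin}).

Let $\pi_n$ be the probability that $n$ is not regular. By Step~1 and
(\ref{doeblin}), $\pi_{n+3M+1}\le(1-\rho)\pi_n+(3M+1)\eta$. Hence
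$\limsup_n\pi_n\le(3M+1)\eta/\rho$.

\emph{Step 3: local expansion.} Put $n'=n-(K+1)M$ and
$X_n=\max_{n'\le j\le n}|z_j|/\delta$. Let $\mathcal E_n$ be the event that $n'$
is regular and $X_n\le\frac12$. By Step~2 and Markov's inequality,
\begin{equation}\label{rare}
\av{X_n^s}+\limsup_n\Pr(\mathcal E_n^c)\le\const\cdot M\eta .
\end{equation}
On $\mathcal E_n$ all times from $n'$ to $n+1$ are regular, and (\ref{cone})
gives $|\varepsilon_j|\le X_n/(M+1)$ for $n'\le j\le n$.

Let $t$ be complex with $|t|\le1/X_n$. Run (\ref{ric}) with the initial values
$t\varepsilon_j$ for $n'\le j<n'+M$, and with the activities $tz_j$ for
$n'+M\le j\le n$. By Step~1 all resulting $\varepsilon_j(t)$ have modulus at most
$1/(M+1)$. So $\ln(1+\varepsilon_n(t))$ is analytic in the disc and bounded by 1.
By induction on $k$, the function $\varepsilon_j(t)$ agrees with the formal
series through order $t^k$ whenever $j\ge n'+kM$. The first $K$ Taylor
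coefficients of $\ln(1+\varepsilon_n(t))$ are therefore the polynomials
$P_k^{(n)}$, obtained by shifting $P_k$ to time $n$. Cauchy's estimate at $t=1$
gives
\begin{equation}\label{cauchy}
\Big|\ln(1+\varepsilon_n)-\sum_{k=1}^KP_k^{(n)}\Big|\le2X_n^{K+1}\le2X_n^s
\qquad\text{on }\mathcal E_n .
\end{equation}
The same argument with zero initial values shows that, for arbitrary complex
activities,
\begin{equation}\label{Pk}
|P_k^{(n)}|\le X_n^k\le1+X_n^s,\qquad 1\le k\le K .
\end{equation}

\emph{Step 4: summation.} Let $\Psi_n=\ln|w_n|$ if $n$ is regular, and
$\Psi_n=\ln\|W_n\|$ otherwise. At a regular time $\|W_n\|\le eL^M|w_n|$. Hence
$|\Psi_n-\ln\|W_n\||\le\const\cdot M$ at all times. By (\ref{rec}) and
(\ref{back}), the norm $\|W_n\|$ changes in one step by a factor of at most
$2L^2$ in either direction. So $|\Psi_{n+1}-\Psi_n|\le\const\cdot M$. On
$\mathcal E_n$ this increment equals $\ln|a_n|+\ln(1+\varepsilon_n)$. With
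(\ref{cauchy}) and (\ref{Pk}) we obtain
\[
\Big|\Psi_{n+1}-\Psi_n-\ln|a_n|-\sum_{k=1}^KP_k^{(n)}\Big|
\le\const\cdot\big(X_n^s+M\mathbf 1_{\mathcal E_n^c}\big).
\]
Take expectations, sum over $(K+1)M\le n<N$, divide by $N$ and let $N\to\infty$.
By (\ref{rare}) the error is at most $\const\cdot M^2\eta$.
\end{proof}

Before returning to the walk, we show that the exponential factor in
(\ref{expansion}) can be attained.

\begin{corollary}\label{pos}
If in addition $a,b>0$, then $\lambda_M>\li$ and
\begin{equation}\label{rate}
\lim_{M\to\infty}(\lambda_M-\li)^{1/M}=m_*:=\min_{0\le s\le1}m(s).
\end{equation}
If moreover $m'(1)<0$, then $\lambda_M-\li\sim\av{b/a}\,m(1)^M$.
\end{corollary}

\begin{proof}
Let $s\in(0,1]$ be the minimizer. Theorem~\ref{main} gives
$\lambda_M-\li\le\const\cdot M^3m_*^M$.

For the lower bound take positive initial values. Then $Z_n$ increases for
$n\ge0$, so $Z_{n+1}\ge(1+z_n)Z_{n-M}$ for $n\ge M$. With
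$Y=\ln(a_{-M}\cdots a_0)$ this gives
\[
(M+1)(\lambda_M-\li)\ge\av{\ln(1+z_0)}
\ge\frac{\ln2}L\av{\min(1,e^{-Y})}.
\]
Tilt the law of each $a$ by the factor $a^{-s}/m_*$. The last mean becomes
$m_*^{M+1}$ times the tilted mean of $\min(e^{sY},e^{(s-1)Y})$. The tilted mean
of $\ln a$ is $-m'(s)/m_*$, which is zero if $s<1$ and nonnegative if $s=1$. In
both cases Chebyshev's inequality shows that the minimum exceeds
$e^{-M^{2/3}}$ with tilted probability tending to 1. This proves (\ref{rate}).

The last claim is Theorem~\ref{main} with $s$ slightly larger than 1.
\end{proof}

By Jensen's inequality $0<-\ln m_*<\li$. This is the slow convergence observed
numerically in~\cite{JK}. For a white-noise model with delay $\tau$ and noise
intensity $D_0<\li$, that paper gives a correction proportional to
$e^{(D_0-\li)\tau}$. Its counterpart here is the term $B_1$, under the condition
$m(1)<1$. For (\ref{rec}), Corollary~\ref{pos} proves this approximation when
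$m'(1)<0$. When $m'(1)>0$, the approximation is too large by an exponential
factor, even if $m(1)<1$.

For the walk we have $b=1-a$ and $\li=\int_0^1\ln|1+f'(u)|\,du$.

\begin{corollary}\label{walkcor}
Suppose that the slopes of $f$ are not all equal. Then
$\lambda_M\to\max(\li,0)$, and the convergence is exponentially fast if $\li>0$.
If $|1+f'|\ge1$ on every branch, then
\begin{equation}\label{two}
\lambda_M=\li-(1-\mu_1)\mu_1^M
-\frac{(\mu_2-\mu_1)^2+(1-\mu_1)^2\mu_2}{2(\mu_2-\mu_1^2)}\,\mu_2^M
+o(\mu_2^M).
\end{equation}
\end{corollary}

\begin{proof}
If $\li>0$, use Theorem~\ref{main} with a small $s$. If $|a|\ge1$, then $|a|>1$
with positive probability, because $a\ne1$ and $a$ is not constant. So $\li>0$
and $m$ is strictly decreasing. Take $s=5/2$ and substitute $b=1-a$ in
(\ref{B12}) to obtain (\ref{two}).

Now let $\li\le0$. Then $|a|$ is not constant. Otherwise $|a|\le1$, which
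excludes increasing branches and makes $a$ a negative constant. The sequence
$|w_n|$ is dominated by a solution of (\ref{rec}) with coefficients
$(e^{\epsilon-\li}|a|,|b|)$, whose sub-exponent is $\epsilon>0$. So
$\limsup\lambda_M\le\epsilon$ for every $\epsilon>0$. Finally $\lambda_M>0$,
because $|\det DT|>1$.
\end{proof}

For the tent map $(a,b)$ equals $(3,-2)$ or $(-1,2)$ with equal probabilities.
Thus $\li=\frac12\ln3$ and $\mu_k=\frac12(3^{-k}+(-1)^k)$. The perturbations
obey $\delta\xi_{n+1}=\pm2(\delta\xi_n+\dots+\delta\xi_{n+1-M})$, an $M$-step
relative of the random Fibonacci sequence~\cite{Vis}. Here every order can be
evaluated.

\begin{theorem}\label{tent}
For the tent map and every integer $\nu\ge1$,
\begin{equation}\label{all}
\lambda_M=\tfrac12\ln3+\sum_{j=1}^\nu\beta_{2j}\Big(\frac{1+9^{-j}}2\Big)^M
+O\bigg(\Big(\frac{1+9^{-\nu-1}}2\Big)^M\bigg).
\end{equation}
The coefficients are the rational numbers
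\begin{equation}\label{beta}
\beta_k=(-1)^{k-1}(k-1)!\sum\ \prod_{i=1}^\ell\frac{\av{b^{n_i}a^{-N_i}}}{n_i!}
\ \prod_{i=1}^{\ell-1}\frac{\mu_{k-N_i}}{\mu_k-\mu_{N_i}\mu_{k-N_i}} .
\end{equation}
The sum is over all sequences $(n_1,\dots,n_\ell)$ of positive integers with sum
$k$, and $N_i=n_1+\dots+n_i$. In particular,
\begin{equation}\label{lead}
\lambda_M=\tfrac12\ln3-2\,(5/9)^M+O\big((41/81)^M\big).
\end{equation}
\end{theorem}

\begin{proof}
For all $N\ge1$ we have $\frac13\le|\mu_N|\le\frac59$. Every monomial of $P_k$
contains $z_0$. Suppose that it also contains some $z_j$ with $j<-M$. Then it
involves at least $2M+2$ different pairs $(a_i,b_i)$, and all but at most $k$ of
them contribute a factor $\mu_N$ to its mean. The mean is therefore
$O((25/81)^M)$. The number of monomials is polynomial in $M$, and their
coefficients are at most $\delta^{-k}$ by (\ref{Pk}) and Cauchy's estimate.
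Together these monomials contribute $O(3^{-M})$.

The remaining monomials are found by setting $z_j=0$ for $j<-M$. Then
(\ref{rods}) gives
\[
\ln(1+\varepsilon_0)=\ln\Big(1+\sum_{j=-M}^0z_j\Big)
-\ln\Big(1+\sum_{j=-M}^{-1}z_j\Big).
\]
So the monomial $z_{j_1}^{n_1}\cdots z_{j_\ell}^{n_\ell}$, with
$-M\le j_1<\dots<j_\ell=0$, has coefficient $(-1)^{k-1}(k-1)!/\prod n_i!$. Put
$d_i=j_{i+1}-j_i$. Collecting the powers of each $a$ and $b$, we find that its
mean is
\[
\mu_k^{M-\sum d_i}\ \prod_{i=1}^\ell\av{b^{n_i}a^{-N_i}}
\ \prod_{i=1}^{\ell-1}\mu_{N_i}^{d_i-1}\mu_{k-N_i}^{d_i}.
\]
Since $|\mu_{N_i}\mu_{k-N_i}|\le25/81<|\mu_k|$, the sums over $d_i\ge1$ are
convergent geometric series. Dropping the restriction $\sum d_i\le M$ costs
$O(M^k(25/81)^M)$. Hence $B_k=\beta_k\mu_k^M+O(3^{-M})$.

For odd $k$ we have $|\mu_k|<\frac12$, so these terms are absorbed in the error.
Theorem~\ref{main} with $s=2\nu+3$ now gives (\ref{all}). Finally, (\ref{beta})
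gives $\beta_2=-\frac{10}9-\frac89=-2$, in agreement with (\ref{two}).
\end{proof}

The formula in (\ref{old}) equals $\frac12\ln3-\frac{10}9\,4^{-M}+O(16^{-M})$.
Its limit is correct, but its dependence on $M$ is too weak by a factor of order
$(20/9)^M$.

The limit is also not the exponent of the pure walk $x_{n+1}=x_n+f(u_n)$. For
that walk the invariant density of $g$ is $\frac32$ on $[0,\frac12]$ and
$\frac12$ on $[\frac12,1]$, which gives $\frac34\ln3$. The limits of long time
and long memory do not commute.

\subsection{The relation between the two measures}

We can now eliminate the parameters of the model.

\begin{theorem}\label{rel}
\emph{(a)} For the skew tent maps and $M\ge3$, the DFA curve determines $M$ and
$p$, and hence $\lambda_M$. Namely,
\[
M=n_b-3,\qquad p=\frac r{2-r},\qquad\text{where}\quad
r=\frac D{D_s}=120F^2(4)-2 .
\]
As $n_b\to\infty$ with $r$ fixed, $\lambda_M\to0$ if $r\le\frac12$. If
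$r>\frac12$, then for some $\alpha=\alpha(r)>0$
\begin{equation}\label{final}
\lambda_M=\frac1{2-r}\Big[r\ln\frac2r+2(1-r)\ln\frac r{2-2r}\Big]
+O(e^{-\alpha n_b}).
\end{equation}
For $r\ge\frac23$ the leading correction is given by (\ref{two}). For the tent
map, where $r=\frac23$,
\begin{equation}\label{finaltent}
\lambda_M=\tfrac12\ln3-2\,(5/9)^{n_b-3}+O\big((41/81)^{n_b}\big).
\end{equation}
In terms of the crossover (\ref{tq}),
$\ln(\frac12\ln3-\lambda_M)\sim-(n_c/t_q)\ln\frac95$.

\emph{(b)} Let $M\ge2$, and let $f(u)=ku\bmod1$ with an integer $k\ge2$. Then
$F(n)$ coincides with that of the stochastic model for every $n$, while
$\lambda_M>\ln k$. So no function of the DFA curve gives $\lambda_M$ for all
maps $f$.
\end{theorem}

\begin{proof}
(a) Equation (\ref{F0}) gives $F^2(4)=(r+2)/120$, and (\ref{C1}) gives
$r=2p/(1+p)$. Once $r$ is known, so is $F_0$, and therefore $n_b$. The
sub-exponent is
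\[
\li=p\ln\frac{1+p}p+(1-p)\ln\frac p{1-p},
\]
which is the main term of (\ref{final}). Its second derivative in $p$ is
\[
\frac{2+p}{(1+p)^2}-\frac2p-\frac1{p^2}-\frac1{1-p}<0 .
\]
It vanishes at $p=\frac13$ and tends to $\ln2$ as $p\to1$. So $\li>0$ exactly
when $p>\frac13$, that is, when $r>\frac12$. The condition $|1+f'|\ge1$ means
$p\ge\frac12$, or $r\ge\frac23$. The claims follow from
Corollary~\ref{walkcor}, Theorem~\ref{tent} and (\ref{tq}).

(b) Here $T$ is a linear map of the torus with characteristic polynomial
$\Pi(\zeta)=\zeta^M-k(\zeta^{M-1}+\dots+1)$. Since $\Pi(k)<0$, it has a root
larger than $k$, so $\lambda_M>\ln k$. The moduli of the roots have product $k$,
so they are not all equal. Hence no power $\zeta^l$ with $l\ge1$ is congruent to
a constant modulo $\Pi$.

The variable $\xi_{l+1-M}$ is, modulo 1, the integer combination of the initial
values whose coefficients are those of $\zeta^l\bmod\Pi$. For $l\ge1$ this form
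is not proportional to $\xi_{1-M}$. Two non-proportional integer forms on the
torus are independent and uniform, as one sees from their Fourier coefficients.
The noise is therefore uncorrelated at all lags, and (\ref{kernel}) completes
the proof.
\end{proof}

\section{Summary}

We have computed a statistical and a dynamical measure for the walk
(\ref{walk})--(\ref{feed}). The feedback produces echoes in the noise with period
$M+1$. For the tent map they reduce the diffusion coefficient from $1/12$ to
$1/18$, which DFA detects. The crossover grows linearly with $M$, and the
Lyapunov exponent has the expansion (\ref{all}). Equations (\ref{final}) and
(\ref{finaltent}) replace the relation of~\cite{SZ} and extend it to skew tent
maps. In this family strong chaos occurs exactly when the DFA amplitude $D$
exceeds half of its stochastic value. Some knowledge of the family is necessary,
as the Bernoulli maps show.

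Theorem~\ref{main} and Corollary~\ref{pos} do not depend on the walk. They give
the large-delay expansion of the Lyapunov exponent for the recurrence
(\ref{rec}) in strong chaos, and the exact rate of convergence when the
coefficients are positive.

The formulae for $\lambda_M$ are asymptotic, and we make no claim about their
accuracy at small $M$. For signed coefficients, (\ref{expansion}) gives only an
upper bound on $|\lambda_M-\li|$ if no partial sum dominates its error term. The
Ulam map, also considered in~\cite{SZ}, is not covered, because Lemma~\ref{iid}
requires linear branches.

\end{document}
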